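# How negative must an irreducible character be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garibaldi, Guralnick and Rains proved that every nontrivial irreducible character $\chi$ of a compact connected Lie group $G$ has a value with real part at most $-c_G\chi(1)$, where $c_G>0$. They, and Etingof and Rains, asked how fast the best constant decays with the rank. We prove that $c_G=\exp(-\Theta(\dim G))$ for simple $G$, and likewise for asymptotic characters. The main step is the construction of irreducible characters that are nonnegative up to a relative error exponentially small in $\dim G$. We also give an identity that proves Serre's trace bound for all simply laced groups in a few lines.

## 1. Introduction

For a compact connected Lie group $G$, put
$$c_G=\inf_{\chi\ne1}\Big(-\min_{g\in G}\frac{\operatorname{Re}\chi(g)}{\chi(1)}\Big),$$
where $\chi$ runs over the nontrivial irreducible characters. For simple $G$, the *asymptotic character* and its associated constant are
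$$X(\lambda,x)=\int_G e^{i\langle\lambda,\operatorname{Ad}(g)x\rangle}dg,\qquad c(G)=\inf_{0\neq\lambda\in\mathfrak g^*}\Big(-\inf_{x\in\mathfrak g}\operatorname{Re}X(\lambda,x)\Big).$$
Write $\operatorname{sinc}z=(\sin z)/z$. Kirillov's formula says that, for $x$ in the Lie algebra of a maximal torus,
$$X(\lambda+\rho,x)=\frac{\chi_\lambda(\exp x)}{\chi_\lambda(1)}\prod_{\alpha>0}\operatorname{sinc}\frac{\alpha(x)}2 .\tag{1.1}$$
In particular $\chi_{L\lambda}(\exp(x/L))/\chi_{L\lambda}(1)\to X(\lambda,x)$ as $L\to\infty$.

### Previous results

Garibaldi, Guralnick and Rains [GGR, Theorem 18.2] proved $c_G>0$ by compactness. In [GGR, §19] they asked for its behaviour in large rank, and conjectured that $c_G=c(G)$.

With $d=\dim G$, Etingof and Rains [ER, Theorem 1.1 and Proposition 6.1] proved
$$c(G)\ge d^{-(1/2+o(1))d},\qquad c(SU(n))\le(4/\pi^2)^{n-2}.$$
Thus $\log(1/c(SU(n)))$ was known only to lie between the orders $n$ and $n^2\log n$, and they posed the problem of narrowing this gap. They also showed that all but finitely many irreducible characters of $G$ have a normalized value with real part at most $-c(G)$.

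Strong upper bounds for $|\chi(g)|$ are proved in [AGKL]. The present problem also requires control of the sign of $\chi(g)$ at points where $|\chi(g)|/\chi(1)$ is already tiny.

### New results

**Theorem 1.** *There is an absolute constant $\kappa>0$ such that every compact connected simple Lie group $G$ of dimension $d$ satisfies*
$$\frac2d\,e^{-d/2-1}\le c_G\le e^{-\kappa d}\qquad\text{and}\qquad \frac2d\,e^{-d/2-1}\le c(G)\le e^{-\kappa d}.$$
*The bounds on $c_G$ hold for every nonabelian compact connected Lie group, with $d$ the largest dimension of a simple factor.*

So $\log(1/c_G)$ and $\log(1/c(G))$ have order $(\operatorname{rank}G)^2$, and neither earlier bound had the right order.

The upper bounds come from explicit characters. Let $G\subset U(N)$ be $SU(N)$, $SO(N)$ or $Sp(N)$, with $N$ even in the last case. For $2m<N$ put
$$\lambda_m=(1^m,0^{N-2m},(-1)^m)\ \text{ for }SU(N),\qquad \lambda_m=(1^m,0,\dots,0)\ \text{ otherwise}.$$
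Let $\chi_{m,L}$ be the irreducible character of highest weight $L\lambda_m$. It is real-valued.

**Theorem 2.** *There is an absolute constant $\varepsilon>0$ such that, for $1\le m\le\varepsilon N$ and every even $L\ge N$,*
$$\chi_{m,L}(g)\ge-e^{-\varepsilon mN}\chi_{m,L}(1)\qquad\text{for all }g\in G.$$

The paper [GGR] grew out of Serre's bound $\operatorname{Tr}\operatorname{Ad}(g)\ge-\operatorname{rank}G$. Serre [Se] proved it case by case and asked for a better proof, singling out $F_4,E_6,E_7,E_8$. Section 6, which is independent of the rest, gives one.

We do not determine the best constant in the exponent of Theorem 1. We also do not settle the conjectured equality $c_G=c(G)$, although Section 5 shows that the natural route to it fails.

### Method

We write $\chi_{m,L}(g)$ as an integral in $m$ or $2m$ variables. If $g$ is far from the scalars, in an averaged logarithmic sense, the integral is small. Otherwise it is a complex perturbation of the partition function of the Gaussian unitary ensemble (GUE). We prove that such perturbations never vanish, which determines the sign.

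The non-vanishing proof is a complex version of the change-of-variables method of Shcherbina [Sh] and Bekerman–Figalli–Guionnet [BFG]. For related results on complex polynomial potentials, see [GKL].

## 2. The lower bounds

Let $G$ be simple, with a bi-invariant metric. Let $\chi\neq1$ be irreducible, and put $f=\operatorname{Re}\chi/\chi(1)$ and $c=-\min f$. Then $\Delta f=-Ef$ for some $E>0$. The function $u=c+e^{-Et}f$ solves the heat equation with initial value $c+f\ge0$, so it is positive for $t>0$.

The Li–Yau inequality [LY] says that, on a closed $d$-manifold of nonnegative Ricci curvature, a positive solution of the heat equation satisfies
$$\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le\frac d{2t}.$$
Applying it at the identity shows that
$$t^{d/2}\,(c+e^{-Et})\ \text{ is nondecreasing in }t.\tag{2.1}$$
Differentiating gives $c\ge e^{-Et}(2Et/d-1)$. Taking $Et=d/2+1$ gives $c\ge\frac2de^{-d/2-1}$.

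For $c(G)$, take $f=\operatorname{Re}X(\lambda,\cdot)$ on $\mathfrak g$, with $c=-\inf f$ and $E=|\lambda|^2$. Then
$$(4\pi t)^{d/2}(c+e^{-Et})=\int_{\mathfrak g}e^{-|x|^2/4t}\,(c+f(x))\,dx .$$
So (2.1) holds again and gives the same bound.

A general compact connected group is finitely covered by a product of a torus and simple groups. A nontrivial irreducible character of the product is a product of irreducible characters, at least one of them nontrivial. Restrict to that factor. A nontrivial character of a torus takes the value $-1$, and $\frac2de^{-d/2-1}$ decreases with $d$. This proves all the lower bounds in Theorem 1.

## 3. A non-vanishing theorem for complex log-gases

Let $\sigma\in\{1,2\}$, let $m\ge1$ be an integer, and let $M\ge m$ be real. Put $n=\sigma m$ and split $\{1,\dots,n\}$ into $\sigma$ consecutive blocks of size $m$. Write $a(i)$ for the block containing $i$, and set
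$$\Delta_*(s)=\prod_{\substack{i<j\\ a(i)=a(j)}}(s_i-s_j),\qquad Z=\int_{\mathbb R^n}\Delta_*(x)^2e^{-M|x|^2/2}\,dx .$$

**Proposition 3.** *For every $K\ge0$ there are $R,\eta>0$, depending only on $K$, with the following property. Let $\mathbb D=\{s\in\mathbb C:|s|<R\}$. Suppose that measurable functions $f_a$ on $\mathbb R\cup\mathbb D$ and functions $h_{ab}$, for $1\le a,b\le\sigma$, satisfy:*

*(a) On $\mathbb D$, $f_a(s)=\exp\big(-M(s^2/2+U_a(s))\big)$, with $U_a$ holomorphic and $|U_a|\le\eta$.*

*(b) For real $s$, $|f_a(s)|\le\exp\big(M(K-s^2/20)\big)$.*

*(c) On $\{|\operatorname{Im}s|,|\operatorname{Im}s'|<R\}$, the function $h_{ab}(s,s')=h_{ba}(s',s)$ is holomorphic and $|h_{ab}|\le2$. On $\mathbb D^2$, $h_{ab}=e^{H_{ab}}$ with $H_{ab}$ holomorphic and $|H_{ab}|\le\eta$.*

*Then*
$$I=\int_{\mathbb R^n}\Delta_*(s)^2\prod_{i<j}h_{a(i)a(j)}(s_i,s_j)\prod_if_{a(i)}(s_i)\,ds$$
*satisfies $|I|\ge\frac12e^{-mM}Z$. In particular $I\ne0$.*

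The phase of the integrand may vary by an amount of order $mM$. We find a contour on which it is nearly constant with high probability.

*Proof.* **Step 1: Gaussian estimates and choice of constants.**

Let $\mathbb P$ have density $Z^{-1}\Delta_*(x)^2e^{-M|x|^2/2}$. This is the law of the randomly ordered eigenvalues of $\sigma$ independent $m\times m$ GUE matrices with density proportional to $e^{-M\operatorname{tr}A^2/2}$. We use two standard facts (see [AGZ, Chapter 2]).

First, since $m\le M$, there is an absolute constant $r_0$ with $\mathbb P(\max|x_i|\le r_0)\ge1/2$.

Second, suppose $F:\mathbb R^n\to\mathbb R$ is symmetric in each block and $\sqrt M$-Lipschitz. The Hoffman–Wielandt inequality and Gaussian concentration give $\mathbb Ee^{t(F-\mathbb EF)}\le e^{t^2/2}$ for real $t$. Averaging over a Gaussian $t$ gives
$$\mathbb E\,e^{\theta(F-\mathbb EF)^2}\le(1-2\theta)^{-1/2}\qquad(0\le\theta<\tfrac12).\tag{3.1}$$

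Apply this to $D(x)=\sqrt M\operatorname{dist}(x,[-r_0,r_0]^n)$. Since $\mathbb P(D=0)\ge1/2$, the case $\theta=1/4$ gives $\mathbb ED\le3$. The case $\theta=0.495$ then gives
$$\mathbb E\,e^{0.49D^2}\le C_0\tag{3.2}$$
for an absolute constant $C_0\geq1$.

Choose $r\ge\max(10,r_0)$, depending only on $K$, so large that
$$3C_0e^{-0.01(r-r_0)^2}\le\tfrac14,\qquad 0.45x^2+K+10\le0.46(|x|-r_0)^2\ \text{ for }|x|>r.\tag{3.3}$$
Set $R=4r$ and $\eta=\min(1/100,1/(4r))$.

For real $x$, let $\hat x$ be the nearest point of $[-r,r]$. We use the same notation coordinatewise. Let $\mu$ be the law of $\hat x_i$ under $\mathbb P$, which does not depend on $i$.

**Step 2: the contour.**

Consider the Banach space of $\sigma$-tuples $\psi=(\psi_a)$ of bounded holomorphic functions on $\{|x|<3r\}$, with the supremum norm. Put
$$\zeta_a(x)=x+\psi_a(x),\qquad[\psi_a](x,y)=\frac{\psi_a(x)-\psi_a(y)}{x-y}.$$
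By the maximum principle in $x$,
$$|[\psi_a](x,y)|\le2\|\psi\|/r\qquad(|x|<3r,\ |y|\le2r).$$
For $\|\psi\|\le1$ this is at most $1/5$, so we may define
$$\Lambda_{ab}(x,y)=\delta_{ab}\log\big(1+[\psi_a](x,y)\big)+\tfrac12H_{ab}(\zeta_a(x),\zeta_b(y))$$
and
$$\mathcal N_a(\psi)(x)=\tfrac12\psi_a(x)^2+U_a(\zeta_a(x))+\frac{H_{aa}(\zeta_a(x),\zeta_a(x))}{2M}-\frac{2m}M\sum_b\int\Lambda_{ab}(x,y)\,d\mu(y).$$

We have $\|\mathcal N(0)\|\le4\eta$. Moreover $\mathcal N$ is $3$-Lipschitz on the unit ball. Indeed, the square contributes at most $1$ to the Lipschitz constant, and the logarithm at most $5/r$. By Cauchy's estimate, the first derivatives of $U_a$ and $H_{ab}$ are at most $\eta/(r-1)$ at arguments of modulus at most $3r+1$. So the remaining terms contribute at most $6\eta/(r-1)$.

Define
$$(T\psi)_a(x)=-\frac{\mathcal N_a(\psi)(x)-\mathcal N_a(\psi)(0)}{x}.$$
The operator $F\mapsto(F-F(0))/x$ has norm at most $2/(3r)\le1/15$. Hence $T$ is $\frac15$-Lipschitz and maps the ball $\|\psi\|\le\eta$ to itself. From now on $\psi$ is its fixed point. It satisfies
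$$x\psi_a(x)+\mathcal N_a(\psi)(x)=c_a\tag{3.4}$$
for constants $c_a=\mathcal N_a(\psi)(0)$, with $|c_a|\le7\eta$. On the bidisc $|x|,|y|<2r$ we have $|\Lambda_{ab}|\le\eta$ and $\Lambda_{ab}(x,y)=\Lambda_{ba}(y,x)$.

Let $\vartheta$ be the function equal to $1$ on $[-r,r]$, equal to $0$ outside $[-2r,2r]$, and linear on the two remaining intervals. Put $\tilde\zeta_a(x)=x+\vartheta(x)\psi_a(x)$ for real $x$. This path is $2$-Lipschitz and differs from the real axis only inside $\mathbb D$.

Apply Cauchy's theorem one variable at a time to move $s_i$ onto the path $\tilde\zeta_{a(i)}$. We get $I=Z\,\mathbb E\mathcal R$, where, with $s_i=\tilde\zeta_{a(i)}(x_i)$,
$$\mathcal R(x)=\prod_{i<j}\left[\Big(\frac{s_i-s_j}{x_i-x_j}\Big)^{2\delta_{a(i)a(j)}}h_{a(i)a(j)}(s_i,s_j)\right]\ \prod_i\Big[\tilde\zeta_{a(i)}'(x_i)\,f_{a(i)}(s_i)\,e^{Mx_i^2/2}\Big].$$
We call the brackets *pair factors* and *single factors*. On the closed cube $[-r,r]^n$ they are defined by continuity from its interior.

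**Step 3: the integrand on the cube.**

Let $\nu_a=\sum_{a(i)=a}\delta_{\hat x_i}-m\mu$, and put
$$Q=\sum_{a,b}\iint\Lambda_{ab}\,d\nu_a\,d\nu_b .$$
For $x$ in the cube, hypotheses (a) and (c) show that $\mathcal R(x)$ is the exponential of
$$\sum_{i,j}\Lambda_{a(i)a(j)}(x_i,x_j)-M\sum_iW_{a(i)}(x_i),$$
where
$$W_a=x\psi_a+\tfrac12\psi_a^2+U_a(\zeta_a)+\frac{H_{aa}(\zeta_a,\zeta_a)}{2M}.$$
Here the diagonal terms $\log(1+[\psi_a](x_i,x_i))$ account for the derivatives $\zeta_a'(x_i)$.

Equation (3.4) says that $MW_a(x)=Mc_a+2m\sum_b\int\Lambda_{ab}(x,y)\,d\mu(y)$. Substituting and completing the square gives, for every $x\in\mathbb R^n$,
$$\mathcal R(\hat x)=e^{\gamma+Q},\qquad\gamma=-mM\sum_ac_a-m^2\sum_{a,b}\iint\Lambda_{ab}\,d\mu\,d\mu .\tag{3.5}$$
The constant $\gamma$ satisfies $|\gamma|\le18\eta\,mM\le mM$.

To bound $Q$, put
$$Y_{a,j}=\frac1{jr^{j-1}}\int y^j\,d\nu_a(y)\qquad(j\ge1).$$
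Each $Y_{a,j}$ has mean zero and is a $\sqrt m$-Lipschitz function of $x$, symmetric in each block. The coefficient of $x^jy^k$ in $\Lambda_{ab}$ has modulus at most $\eta(2r)^{-j-k}$, and $\nu_a$ has total mass zero. Therefore
$$|Q|\le\eta\Big(\sum_{a,j}\frac{j2^{-j}}r|Y_{a,j}|\Big)^2\le\eta Y,\qquad Y:=\sum_{a,j}\frac{j2^{-j}}{2\sigma}Y_{a,j}^2 .$$
The weights defining $Y$ sum to $1$. So convexity and (3.1) give
$$\mathbb E\,e^{Y/4}\le\sqrt2.\tag{3.6}$$

**Step 4: the integrand off the cube.**

Call $i$ an *outlier* if $|x_i|>r$. We compare $\mathcal R(x)$ with $\mathcal R(\hat x)$ factor by factor. Factors involving no outlier agree.

A pair factor has modulus at most $8$ at $x$, and at least $(4/5)^2e^{-1}>1/5$ at $\hat x$. The ratio is thus less than $e^4$. Each outlier belongs to fewer than $2M$ pairs.

For $|x_i|\le2r$, hypothesis (a) shows that $|f_{a(i)}(s_i)|e^{Mx_i^2/2}$ lies between $e^{-M}$ and $e^M$, because $2r\eta+\eta^2/2+\eta\le1$. For $|x_i|>2r$ we have $s_i=x_i$, and (b) applies. So the single factor of an outlier has modulus at most $2e^{M(K+0.45x_i^2)}$ at $x$, and at least $\frac45e^{-M}$ at $\hat x$.

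Combining these bounds with (3.3) and (3.5), we get for almost every $x$
$$|e^{-\gamma}\mathcal R(x)|\le\exp\Big(\eta Y+M\sum_{|x_i|>r}(0.45x_i^2+K+10)\Big)\le e^{\eta Y+0.46D^2}.\tag{3.7}$$

**Step 5: conclusion.**

On the cube, $|e^{-\gamma}\mathcal R-1|\le e^{\eta Y}-1$. Off the cube, $D^2\ge(r-r_0)^2$ and (3.7) applies. Hence
$$\big|\mathbb E[e^{-\gamma}\mathcal R]-1\big|\le\big(\mathbb Ee^{\eta Y}-1\big)+2e^{-0.01(r-r_0)^2}\,\mathbb Ee^{\eta Y+0.47D^2}.$$
By (3.6) and Jensen's inequality, the first term is at most $2^{2\eta}-1<1/4$.

For the last expectation, use Hölder's inequality with exponents $49/2$ and $49/47$. By (3.2) and (3.6) it is at most $\sqrt2\,C_0$. By (3.3), the second term is therefore at most $1/4$. Thus $|I|\ge\frac12|e^\gamma|Z\ge\frac12e^{-mM}Z$. ∎

## 4. Proof of Theorem 2

Write $\chi=\chi_{m,L}$. Take $\sigma=2$ for $SU(N)$ and $\sigma=1$ otherwise. Put $g_1=g$ and $g_2=g^{-1}$, and let $\mathbb T$ be the unit circle. The constant $\varepsilon\le1/1050$ will be fixed in §4.3. All $O$-constants are absolute.

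### 4.1. An integral formula

Define
$$\Pi(z)=\prod_{i\le m<j}(1-z_iz_j),\qquad\prod_{i\le j}(1-z_iz_j),\qquad\prod_{i<j}(1-z_iz_j)$$
for $SU(N)$, $SO(N)$, $Sp(N)$ respectively. For $2m<N$ and $|z_i|<1$, the Cauchy–Littlewood identities state that
$$\frac{\Pi(z)}{\prod_{i=1}^n\det(1-z_ig_{a(i)})}=\begin{cases}\sum_\alpha\chi_\alpha(g)\,s_\alpha(z_1,\dots,z_m),&\sigma=1,\\[2pt] \sum_{\alpha,\beta}\chi_{(\alpha,\beta)}(g)\,s_\alpha(z_1,\dots,z_m)\,s_\beta(z_{m+1},\dots,z_{2m}),&\sigma=2.\end{cases}$$
Here $\alpha,\beta$ are partitions with at most $m$ parts, $s_\alpha$ is a Schur polynomial, and $\chi_{(\alpha,\beta)}$ has highest weight $(\alpha_1,\dots,\alpha_m,0,\dots,0,-\beta_m,\dots,-\beta_1)$. These identities are the character form of [HTW, Theorem 3.2].

We have $s_{(L^m)}=(z_1\cdots z_m)^L$, and Schur polynomials are orthogonal on $\mathbb T^m$ for the squared Vandermonde weight. So for $0<q<1$, and up to a positive factor independent of $g$, the value $\chi(g)$ equals
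$$\int_{\mathbb T^n}|\Delta_*(\omega)|^2\,\Pi(q\omega)\prod_i\frac{\omega_i^{-L}\,|d\omega_i|}{\det(1-q\omega_ig_{a(i)})}.\tag{4.1}$$

This integral makes sense for every unitary $g$. Let $\mathcal Z=\mathbb T$ if $\sigma=2$, and $\mathcal Z=\{\pm1\}$ if $\sigma=1$. Rotating the variables shows that (4.1) is invariant under $g\mapsto ug$ for $u\in\mathcal Z$. For $\sigma=1$ this uses that $L$ is even.

Choose
$$q=\frac L{L+N}\in[\tfrac12,1),\qquad v=\frac q{(1+q)^2}\in[\tfrac29,\tfrac14].$$
Parametrize $\mathbb T$ by
$$\omega(\phi)=\frac{e^{i\phi}+q}{1+qe^{i\phi}},\qquad|\phi|\le\pi,$$
and put
$$B(\phi)=\frac{1+qe^{i\phi}}{1+q},\qquad P(\phi,\phi')=\frac{1+q^2+q(e^{i\phi}+e^{i\phi'})}{(1+q)^2}.$$
Direct calculation gives, with $\omega=\omega(\phi)$ and $\omega'=\omega(\phi')$,
$$1-q\omega=\frac{1-q}{B(\phi)},\qquad 1-q^2\omega\omega'=\frac{(1-q^2)P(\phi,\phi')}{B(\phi)B(\phi')},\qquad \omega-\omega'=\frac{1-q}{1+q}\cdot\frac{e^{i\phi}-e^{i\phi'}}{B(\phi)B(\phi')},$$
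and
$$\frac{d\log\omega}{d\phi}=\frac{1-q}{1+q}\cdot\frac{i}{B(\phi)B(-\phi)},\qquad B(\phi)B(-\phi)=1-4v\sin^2\frac\phi2.\tag{4.2}$$

Substituting in (4.1) gives $\chi(g)=AJ(g)$, with $A>0$ independent of $g$ and
$$J(g)=\int_{[-\pi,\pi]^n}\prod_{\substack{i<j\\a(i)=a(j)}}\Big(2\sin\frac{\phi_i-\phi_j}2\Big)^2\prod_{(i,j)\in\mathcal P}P(\phi_i,\phi_j)\prod_ip(\phi_i)\,w_{g_{a(i)}}(\phi_i)\,d\phi .\tag{4.3}$$
Here $\mathcal P$ consists of all pairs $i<j$ if $\sigma=1$, and of the pairs $i\le m<j$ if $\sigma=2$. The one-variable factors are
$$w_g(\phi)=\frac{\omega^{-L}(1-q)^N}{\det(1-q\omega g)},\qquad p(\phi)=\big(B(\phi)B(-\phi)\big)^{-m}\times\begin{cases}B(\phi)^{-m}&\text{for }SU(N),\\ P(\phi,\phi)B(\phi)^{-m-1}&\text{for }SO(N),\\ B(\phi)^{-m+1}&\text{for }Sp(N).\end{cases}$$
For the identity matrix, $w_{\mathbf 1}=\omega^{-L}B^N$.

Set
$$M=\varepsilon N\ge m,\qquad\tau=\sqrt{\varepsilon/v}\le3\sqrt\varepsilon,$$
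so that $Nv\tau^2=M$. For real arguments with $|\tau s|\le\pi$ we have
$$|P|\le1,\qquad|B|\le1,\qquad|p|\le|B|^{-4m},\qquad|B(\tau s)|^N\le e^{-Ms^2/5}.\tag{4.4}$$
The last bound follows from (4.2), the inequality $\sin^2(\phi/2)\ge\phi^2/\pi^2$, and $2/\pi^2>1/5$.

### 4.2. Distance from the scalars

For $\xi\in\mathbb T$ put
$$\ell(\xi)=\log\frac{|1-q\xi|}{1-q}=\frac12\log\Big(1+\frac{q|1-\xi|^2}{(1-q)^2}\Big)\ge0.$$
Then $\ell(\bar\xi)=\ell(\xi)$. We have $|1-\xi\xi'|^2\le2|1-\xi|^2+2|1-\xi'|^2$, and $1+2x+2y\le(1+x)^2(1+y)^2$ for $x,y\geq0$. Hence
$$\ell(\xi\xi')\le2\ell(\xi)+2\ell(\xi').\tag{4.5}$$

For a unitary matrix $g$ with eigenvalues $\xi_1,\dots,\xi_N$, let $S(g)=\sum_k\ell(\xi_k)$. For real $\phi$,
$$|w_g(\phi)|=e^{-S(\omega g)},\qquad|B(\phi)|=e^{-\ell(\omega)}.$$

Fix $g\in G$, and replace it by a multiple $ug$ with $u\in\mathcal Z$ for which $S(ug)$ is minimal. This does not change $J(g)$. Write $S=S(g)$. If $\sigma=1$, the spectrum of $g$ is still invariant under complex conjugation.

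**Lemma 4.** *For every $\omega\in\mathbb T$,*
$$S(\omega g)\ge\tfrac N2\ell(\omega)-S\qquad\text{and}\qquad S(\omega g)\ge S/10 .$$
*The same bounds hold for $S(\omega g^{-1})=S(\bar\omega g)$.*

*Proof.* For the first bound, apply (4.5) to $\omega=(\omega\xi_k)\bar\xi_k$ and sum over $k$.

If $\sigma=2$, the second bound follows from minimality. Let $\sigma=1$. Then $S(\bar\omega g)=S(\omega g)$, so applying (4.5) to $\omega^2=(\omega\xi_k)(\omega\bar\xi_k)$ gives $N\ell(\omega^2)\le4S(\omega g)$.

Choose $u=\pm1$ with $\operatorname{Re}(u\omega)\ge0$. Then $|1-u\omega|\le|1-\omega^2|$, so $\ell(u\omega)\le\ell(\omega^2)$. By minimality and (4.5),
$$S\le S(ug)\le2S(\omega g)+2N\ell(u\omega)\le10\,S(\omega g).\qquad∎$$

Put $y_k=(1-\xi_k)/(1-q\xi_k)$. Then
$$1+y_k(B(\phi)-1)=\frac{(1-q\omega\xi_k)(1-q)}{(1-q\omega)(1-q\xi_k)},$$
which is nonzero for real $\phi$. Let $\Theta_g(\phi)$ be the continuous logarithm of the product of these $N$ quantities, with $\Theta_g(0)=0$. Thus
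$$w_g=w_g(0)\,w_{\mathbf 1}\,e^{-\Theta_g}.\tag{4.6}$$

**Lemma 5.** *On a complex disc about $0$ whose radius is an absolute constant, the following functions extend holomorphically and satisfy*
$$\log w_{\mathbf 1}=-\tfrac12Nv\phi^2+O(N|\phi|^3),\qquad\log p=O(m|\phi|),\qquad\Theta_{g^{\pm1}}=O(S|\phi|).$$

*Proof.* We have
$$\log B=\frac{iq}{1+q}\phi-\frac v2\phi^2+O(|\phi|^3).$$
By (4.2) and the relation $L(1-q)=Nq$,
$$L\log\omega=\frac{iNq}{1+q}\phi+O(N|\phi|^3).$$
These give the first estimate. The second is immediate from the definition of $p$.

For the third, use $|1-q\xi|^2=(1-q)^2+q|1-\xi|^2$ and $x/(1+x)\le\log(1+x)$. With $\xi_k=e^{i\theta_k}$ we obtain
$$|y_k|^2\le\min\big(2,\,4\ell(\xi_k)\big),\qquad\operatorname{Re}y_k=\frac{1+q}2|y_k|^2,\qquad\operatorname{Im}y_k=-\frac{(1-q)\sin\theta_k}{|1-q\xi_k|^2}.$$

We claim that $\sum_k\operatorname{Im}y_k=0$. For $\sigma=1$ this follows from the symmetry of the spectrum. For $\sigma=2$ it follows from minimality, because
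$$0=\frac d{d\theta}S(e^{i\theta}g)\Big|_{\theta=0}=\sum_k\frac{q\sin\theta_k}{|1-q\xi_k|^2}.$$
Hence $|\sum_ky_k|\le\sum_k|y_k|^2\le4S$, and
$$\Theta_g=(B-1)\sum_ky_k+O\Big(|B-1|^2\sum_k|y_k|^2\Big)=O(S|\phi|).$$
Replacing $g$ by $g^{-1}$ conjugates the $y_k$, so the same bound holds for $g^{-1}$. ∎

### 4.3. Positivity when $S\le126M$

Let $R,\eta$ be given by Proposition 3 for $K=252$. For $0\le t\le1$ define
$$f_{a,t}(s)=p(\tau s)\,w_{\mathbf 1}(\tau s)\,e^{-t\Theta_{g_a}(\tau s)},$$
and set $f_{a,t}(s)=0$ for real $s$ with $|s|>\pi/\tau$.

If $\sigma=1$, put
$$h_{11}(s,s')=\operatorname{sinc}^2\big(\tau(s-s')/2\big)\,P(\tau s,\tau s').$$
If $\sigma=2$, put
$$h_{11}=h_{22}=\operatorname{sinc}^2\big(\tau(s-s')/2\big),\qquad h_{12}=h_{21}=P(\tau s,\tau s').$$

We check the hypotheses of Proposition 3 for small $\varepsilon$.

(a) By Lemma 5, for $|s|<R$,
$$\log f_{a,t}(s)=-Ms^2/2+O\big(M\tau(R^3+R)\big).$$

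(b) For real arguments we have $|w_{\mathbf 1}|=|B|^N$. Lemma 4 gives $|w_{g_a}/w_{g_a}(0)|\le e^{2S}|B|^{N/2}$. Taking a weighted geometric mean and using (4.4) and (4.6),
$$|f_{a,t}(s)|\le e^{2S}|B(\tau s)|^{N/2-4m}\le e^{252M}|B(\tau s)|^{N/4}\le e^{M(252-s^2/20)}.$$

(c) The $h_{ab}$ are entire. They are bounded by $e^{3\tau R}$ on the product of the strips, and equal $1+O(\tau R)$ on $\mathbb D^2$.

Since $R$ and $\eta$ are absolute and $\tau\le3\sqrt\varepsilon$, all the hypotheses hold once $\varepsilon$ is a sufficiently small absolute constant. Fix such an $\varepsilon$. The corresponding integral $I_t$ is then nonzero for every $t\in[0,1]$.

The integral $I_t$ is continuous in $t$. It is also real. Indeed, $\overline{\Theta_g(\phi)}=\Theta_{g^{-1}}(-\phi)$, and $\Theta_{g^{-1}}=\Theta_g$ if $\sigma=1$. So conjugating the integrand amounts to the substitution $s\mapsto-s$, followed by an exchange of the two blocks if $\sigma=2$.

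Substituting $\phi=\tau s$ in (4.3) gives
$$J(\mathbf 1)=\tau^{\sigma m^2}I_0,\qquad J(g)=\tau^{\sigma m^2}\prod_{a=1}^\sigma w_{g_a}(0)^m\cdot I_1 .$$
The product is positive. For $\sigma=2$ it equals $|w_g(0)|^{2m}$, and for $\sigma=1$ the symmetry of the spectrum gives $\det(1-qg)>0$.

Now $I_0>0$ because $\chi(1)>0$. By continuity $I_1>0$. Hence
$$J(g)>0\qquad\text{whenever }S\le126M.\tag{4.7}$$
Proposition 3 applied to $I_0$ also gives
$$J(\mathbf 1)\ge\tfrac12\,\tau^{\sigma m^2}e^{-mM}Z.\tag{4.8}$$

### 4.4. Smallness when $S>126M$

Average the two bounds of Lemma 4 with weights $1/21$ and $20/21$. This gives
$$S(\omega g_a)\ge\frac S{21}+\frac N{42}\ell(\omega).$$
Since $m\le N/1050$, (4.4) yields
$$|p(\tau s)\,w_{g_a}(\tau s)|\le e^{-6M}|B(\tau s)|^{N/50}\le e^{-6M}e^{-Ms^2/250}.$$

In (4.3), use $|P|\le1$ and $|2\sin(\phi/2)|\le|\phi|$, and rescale the resulting Gaussian integral. We obtain
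$$|J(g)|\le\tau^{\sigma m^2}\,e^{-6\sigma mM}\,125^{\sigma m^2/2}\,Z\le\tau^{\sigma m^2}e^{-3mM}Z .$$
By (4.8),
$$\frac{|J(g)|}{J(\mathbf 1)}\le2e^{-2mM}\le e^{-mM}=e^{-\varepsilon mN}.$$
Together with (4.7), this proves Theorem 2. ∎

## 5. The upper bounds in Theorem 1

Let $G$ be classical with $N\ge1/\varepsilon$, and take $m=\lfloor\varepsilon N\rfloor\ge\varepsilon N/2$. For even $L$, the character $\chi_{m,L}$ factors through the adjoint group. It is therefore a character of every compact connected group having this simple factor. Since $d\le N^2$, Theorem 2 gives
$$c_G\le e^{-\varepsilon^2d/2}.$$
Letting $L\to\infty$ through even values gives $X(\lambda_m,x)\ge-e^{-\varepsilon^2d/2}$ for all $x$. So the same bound holds for $c(G)$.

Only finitely many simple Lie algebras remain. For each of them the normalized adjoint character has minimum greater than $-1$, since $-\mathrm{id}$ is not a Lie algebra automorphism. Also $X(\rho,\cdot)\ge-1/\pi$ by (1.1). Decreasing $\kappa$ covers these cases and completes the proof. ∎

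**The exponent in Theorem 2 has the right order.** Let $N\le L\le2N$ and $\chi=\chi_{m,L}$. Then
$$\chi(1)\le(\dim\operatorname{Sym}^L\mathbb C^N)^{2m}\le2^{6mN}.$$
By orthogonality,
$$0\le\int_G(\chi(1)-\chi)(\chi-\min\chi)=-\chi(1)\min\chi-1 .$$
Hence $\min\chi/\chi(1)\le-2^{-12mN}$.

**On the conjecture $c_G=c(G)$.** The argument of [ER, Corollary 1.4] shows that
$$\min_g\frac{\operatorname{Re}\chi_\lambda(g)}{\chi_\lambda(1)}\le\inf_x\operatorname{Re}X(\lambda+\rho,x)\tag{5.1}$$
for all but finitely many $\lambda$; see also [GGR, §19]. If (5.1) held for all $\lambda\ne0$, it would give $c_G\ge c(G)$. In fact there are exceptions, with weights exponentially large in the rank.

**Corollary 6.** *Let $G=SU(N)$ and $m\le\varepsilon N$. Then (5.1) fails for $\lambda=L\lambda_m$ whenever $L$ is even and $N\le L<e^{\varepsilon m}/21$.*

*Proof.* Put $\delta=1/(3L)$, and let $x$ have coordinates $(2\pi-\delta,-2\delta,0,\dots,0)$ modulo scalars. The weights of $\chi_\lambda$ have integer coordinates in $[-L,L]$ with sum zero. So $\chi_\lambda(\exp x)/\chi_\lambda(1)\ge\cos1>1/2$.

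In (1.1), the root $e_1-e_2$ contributes $\operatorname{sinc}(\pi+\delta/2)\le-\delta/7$. For each $k\ge3$, the roots $e_1-e_k$ and $e_2-e_k$ together contribute $\operatorname{sinc}(\pi-\delta/2)\operatorname{sinc}\delta\ge\delta/7$. The other factors equal $1$. Therefore
$$X(\lambda+\rho,x)\le-(21L)^{-N}<-e^{-\varepsilon mN}.$$
Now apply Theorem 2. ∎

## 6. A short proof of Serre's trace bound

The inequalities in this section are due to Serre [Se], who credits the $E_6$ case to Connes. The proofs for $E_7$ and $E_8$ in [DMMV] and [GGR] use a computer. The identity below appears to be new. Its use of a polynomial vanishing at prescribed inner products is borrowed from the theory of spherical codes [DGS].

Let $G$ be simple and simply laced, of rank $r$, with roots $\Phi$ of squared length $2$. For $t$ in a maximal torus put
$$T_k=\sum_{\alpha\in\Phi}t^\alpha\,\alpha^{\otimes k}.$$
Let $T_2^\circ$ be the traceless part of $T_2$. Norms of tensors are Hermitian.

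**Theorem 7.** *With $\chi=\operatorname{Tr}\operatorname{Ad}(t)$,*
$$(\chi+r)(\dim G-\chi)=\frac r{12}\Big(\|T_3\|^2+3\|T_2^\circ\|^2+2\|T_1\|^2\Big).$$
*In particular $\chi\ge-r$.*

*Proof.* Put $\Sigma=\sum_\alpha t^\alpha=\chi-r$ and $F(u)=u(u+1)(u+2)$. Then
$$\|T_3\|^2+3\|T_2\|^2+2\|T_1\|^2=\sum_{\alpha,\beta}F\big((\alpha,\beta)\big)\,t^{\alpha-\beta}.$$
Only the inner products $2$ and $1$ contribute, with $F(2)=24$ and $F(1)=6$.

We have $(\alpha,\beta)=1$ exactly when $\gamma=\alpha-\beta$ is a root. Each root $\gamma$ arises $k$ times, where $k=\#\{\alpha:(\alpha,\gamma)=1\}$. Irreducibility gives $\sum_\alpha\alpha\otimes\alpha=(2|\Phi|/r)\,\mathrm{Id}$. Pairing with $\gamma\otimes\gamma$ gives $8+2k=4|\Phi|/r$. The double sum therefore equals
$$24|\Phi|+\Big(\frac{12|\Phi|}r-24\Big)\Sigma .$$

Finally $\operatorname{tr}T_2=2\Sigma$, so $3\|T_2\|^2=3\|T_2^\circ\|^2+12\Sigma^2/r$. Subtracting $12\Sigma^2/r$ from the last display leaves $\frac{12}r(\Sigma+2r)(|\Phi|-\Sigma)$, as required. ∎

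For $E_7$ and $E_8$ this gives the exact minima $-7$ and $-8$, attained at lifts of $-1\in W$. For completeness, here are the other two cases that Serre singled out.

**Type $E_6$.** A computer-free proof for this type is already in [DMMV]. The weights of a $27$-dimensional representation have squared length $4/3$. Each has inner product $1/3$ with $16$ others, from which it differs by a root, and $-2/3$ with the remaining $10$. Each root arises as such a difference $27\cdot16/72=6$ times. Hence
$$0\le\frac23\Big|\sum_\mu t^\mu\Big|^2+\Big\|\sum_\mu t^\mu\mu\Big\|^2=54+6\Sigma=6(\chi+3).$$
So $\chi\ge-3$, which is Serre's value.

**Type $F_4$.** Restriction to $A_1^4$ gives [GGR, §9]
$$\chi+4=t_1t_2t_3t_4+\tfrac12\sum_it_i^2+\tfrac12\Big(\sum_it_i\Big)^2,\qquad t_i\in[-2,2].$$
This is nonnegative if the product is. Otherwise, after permuting the variables and possibly negating them all, we may assume $t_1,t_2,t_3>0$ and $t_4=-y<0$. With $s=(t_1+t_2+t_3)/3$, the inequalities between means give
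$$\chi+4\ge y^2-(3s+s^3)y+6s^2 .$$
If $s\le1$, the right side is at least $y^2-4sy+6s^2\ge0$. If $s\ge1$, it decreases in $y$ on $[0,2]$, and at $y=2$ it equals $2(2-s)(s^2-s+1)\ge0$. So $\chi\ge-4$.
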